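\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\logterm}{\operatorname{logterm}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kk}{\mathrm{k}}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
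\newtheorem{rmk}[theor]{Remark}

\title[The Szeg\H{o} log-term and rigidity]{The Szeg\H{o} log-term and rigidity of compact homogeneous polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local rigidity of the vanishing Szeg\H{o} log-term on every compact homogeneous Hodge manifold: a metric with vanishing log-term whose K\"ahler form is $C^0$-close to the homogeneous one differs from it by a biholomorphism. The manifold need not be symmetric, the polarization need not be K\"ahler--Einstein, and the result also holds for the Bergman log-term. The argument realizes the Gram operator of a formal deformation in the Weyl algebra, where a uniform bound on pole orders and the absence of zero divisors exclude all poles. We also prove the conjecture of Lu and Tian, with no smallness assumption, for the metrics on $\CP^n$ invariant under a circle that fixes a hyperplane pointwise, and hence for all toric metrics.
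\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Let $M$ be a connected compact complex manifold of dimension $n\ge1$, carrying a positive Hermitian line bundle $(L,h)$ with curvature form $\Ric(h)$. The unit disc bundle of $(L^*,h^{-1})$ is strictly pseudoconvex, so the singularities of its Szeg\H{o} and Bergman kernels consist of a pole and a logarithmic part \cite{BS}. As in \cite{LT,LPZ}, the Szeg\H{o} kernel is taken with respect to the measure induced by $\Ric(h)^n$, and $\logterm(h)\equiv0$ means that the coefficient of its logarithmic part vanishes to infinite order along the boundary. If the Bergman kernel has this property, $h$ is called \emph{Bergman logarithmically flat}. Both conditions can be read on $M$. For $p\in\{0,1\}$, let $a^p_j(h)$ be the Tian--Yau--Zelditch coefficients of $L^m\otimes K_M^p$ (see Section~\ref{sec-tyz}). Then
\begin{align}
\logterm(h)\equiv0\quad&\iff\quad a^0_j(h)\equiv0\ \text{ for all } j\ge n+1,\label{EQ-szego}\\
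h\text{ is Bergman logarithmically flat}\quad&\iff\quad a^1_j(h)\equiv0\ \text{ for all } j\ge n+2.\label{EQ-bergman}
\end{align}
The direct implication in \eqref{EQ-szego} is \cite[Thm.~2.3]{LT}, its converse is \cite[Thm.~6.6]{PS} and \cite[Cor.~1]{EXX2}, and \eqref{EQ-bergman} is \cite[Thm.~1.12]{EXX1}. Homogeneous metrics satisfy both conditions \cite{EZ,ALZ,EXX1,EXX2}.

Lu and Tian conjectured that on $\mathcal O(1)\to\CP^n$ the condition $\logterm(h)\equiv0$ forces $\Ric(h)$ to be the Fubini--Study form $\omega_{\FS}$ up to an automorphism. They proved this for $n=1$, and in all dimensions for metrics that are $C^{2n+4}$-close to the standard one \cite[Thms.~1.1--1.2]{LT}. Loi, Palmieri and Zuddas \cite[Thm.~1.1]{LPZ} extended the local statement, in the same norm, to K\"ahler--Einstein polarizations of Hermitian symmetric spaces of compact type. Their argument is of first order, and they exhibit an infinitesimal deformation of $\mathcal O(1,1)\to\CP^1\times\CP^3$ that it cannot exclude. For the Bergman kernel, Lu and Shi \cite[Thm.~1.6]{LS} proved local rigidity for all polarizations of compact Hermitian symmetric spaces, flat factors included. They work in a sufficiently high H\"older norm and need only a finite block of the coefficients $a^1_j$ to vanish. Both papers rely on the multiplicity-free decomposition of $L^2(M)$ and on explicit eigenvalues of the Berezin transform.

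We show that local rigidity follows from homogeneity alone. Call $(L,h_0)$ a \emph{homogeneous polarization} of $M$ if the holomorphic isometries of $\omega:=\Ric(h_0)$ act transitively. This covers all ample line bundles on generalized flag manifolds, on abelian varieties, and on their products. Our main result reads as follows.

\begin{theor}\label{THM-local}
Let $(L,h_0)$ be a homogeneous polarization of $M$, let $p\in\{0,1\}$, and let $N>n$ be an integer. There exist an integer $N'\ge N$ and $\varepsilon>0$ such that the following holds. If $h$ is a smooth Hermitian metric on $L$ with
\[
\|\Ric(h)-\omega\|_{C^0}<\varepsilon,\qquad a^p_j(h)\equiv0\quad(N\le j\le N'),
\]
then $F^*\Ric(h)=\omega$ for some $F\in\Aut^0(M)$. In particular, this conclusion holds whenever $\Ric(h)$ is sufficiently $C^0$-close to $\omega$ and either $\logterm(h)\equiv0$ or $h$ is Bergman logarithmically flat.
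\end{theor}

Theorem~\ref{THM-local} contains the local rigidity theorems of \cite{LT,LPZ,LS} and goes beyond them in three ways. It applies, for both kernels, to flag manifolds that are not symmetric. For the Szeg\H{o} kernel it removes the Einstein condition, which is new already on products of projective spaces. Finally, it assumes no control on the derivatives of the K\"ahler form, which is new already on $\CP^n$. Our second result is global.

\begin{theor}\label{THM-global}
Let $h$ be a positive Hermitian metric on $\mathcal O(1)\to\CP^n$ whose curvature is invariant under the circle action
\[
[Z_0:Z_1:\dots:Z_n]\longmapsto[Z_0:e^{\sqrt{-1}\theta}Z_1:\dots:e^{\sqrt{-1}\theta}Z_n].
\]
If $\logterm(h)\equiv0$, then $F^*\Ric(h)=\omega_{\FS}$ for some $F\in\Aut(\CP^n)$. In particular, the conjecture of Lu and Tian holds for toric metrics in every dimension.
\end{theor}

We do not prove the conjecture without a symmetry assumption, and the constants $N'$ and $\varepsilon$ in Theorem~\ref{THM-local} are not effective.

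The proof of Theorem~\ref{THM-local} has two parts. The \emph{analytic reduction} shows that a failure of rigidity produces a formal power series of solutions transverse to the automorphism orbit. It uses central positioning, as in \cite{LT,LPZ}, and the finite-dimensional reduction and curve selection of \cite{LS}, a scheme that also appears in Koiso's work on Einstein metrics \cite{Koiso}. We add an interpolation estimate, which yields the $C^0$ hypothesis.

The \emph{pole obstruction} excludes such a series. The idea of looking for poles in $m$ comes from \cite{LT,LPZ}, and Lu and Shi \cite{LS} look for them in the higher Taylor coefficients of the inverse Gram matrix. The new point is that no pole has to be located or computed. The Taylor coefficients of the Gram operator are differential operators depending rationally on $m$, and a theorem of Atiyah bounds the orders of their poles by $2n$. The vanishing of the $a^p_j$ gives a uniform bound for the inverse series as well. Since the Weyl algebra has no zero divisors, two mutually inverse series with constant term $1$ and bounded pole orders have no poles at all. This forces the leading coefficient of the deformation to come from a holomorphic vector field.

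For Theorem~\ref{THM-global}, real analyticity turns the finite asymptotic expansion into exact identities for the Gram matrices, and a count of the roots of their inverses identifies the metric. The passage from a terminating expansion to an exact formula is in the spirit of the theory of polynomially integrable convex bodies \cite{KMY}.

Sections~\ref{sec-prelim}--\ref{sec-tyz} fix the notation and collect the facts we need about the coefficients. Section~\ref{sec-central} carries out the analytic reduction. Section~\ref{sec-weyl} describes Toeplitz operators on flag manifolds, and Section~\ref{sec-poles} derives the obstruction. The two theorems are proved in Sections~\ref{sec-local} and~\ref{sec-global}.

\section{Geometric and analytical preliminaries}\label{sec-prelim}

We use the normalizations of \cite{LPZ}. If $e^{-\phi}$ is the squared $h_0$-norm of a local holomorphic frame of $L$, then
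\[
\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi,\qquad g_{i\bar k}=\partial_i\partial_{\bar k}\phi,\qquad \Delta=-\sum g^{i\bar k}\partial_i\partial_{\bar k},\qquad dV_0=\frac{\omega^n}{n!}.
\]
The curvature of $e^\psi h_0$ is $\omega_\psi:=\omega-\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\psi$. We put $V_\psi:=\omega_\psi^n/\omega^n$, so that $V_\psi=1+\Delta\psi$ to first order in $\psi$. The differential at $0$ of an operator $\cA$ is written $D_0\cA$. The number $p\in\{0,1\}$ is fixed and dropped from the notation.

\subsection{The Kempf distortion function and Toeplitz operators}

Let $\cH_m:=H^0(M,L^m\otimes K_M^p)$. A positive metric $h$ on $L$ induces, through $\Ric(h)$, a metric on $K_M$ and the volume form $\Ric(h)^n/n!$, and hence an $L^2$-product on $\cH_m$. The \emph{Kempf distortion function} $K_m(h)$ is the sum of the pointwise squared norms of an orthonormal basis. We write $\cK_m(\psi):=K_m(e^\psi h_0)$.

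Let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ be the pointwise and $L^2$-products defined by $h_0$, both linear in the first argument, and let $\{s_i\}$ be an orthonormal basis of $\cH_m$. For $f\in C^\infty(M,\C)$ and $Q\in\operatorname{End}(\cH_m)$, define the Toeplitz operator $T_m(f)\in\operatorname{End}(\cH_m)$ and the function $\kk_m(Q)$ by
\[
\langle T_m(f)s,s'\rangle=\langle fs,s'\rangle,\qquad \kk_m(Q):=\sum_i(Qs_i,s_i).
\]
For $e^\psi h_0$, the pointwise product is $e^{m\psi}V_\psi^{-p}(\cdot,\cdot)$, and the $L^2$-product is $\langle Q\,\cdot,\cdot\rangle$ with the \emph{Gram operator} $Q=T_m(e^{m\psi}V_\psi^{1-p})$. The sections $Q^{-1/2}s_i$ are orthonormal for it. Therefore
\begin{equation}\label{EQ-gram}
\cK_m(\psi)=e^{m\psi}V_\psi^{-p}\,\kk_m\Bigl(T_m\bigl(e^{m\psi}V_\psi^{1-p}\bigr)^{-1}\Bigr).
\end{equation}
Differentiating at $\psi=0$ gives (compare \cite[\S3]{LPZ})
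\begin{equation}\label{EQ-variation}
D_0\cK_m[\xi]=(m\xi-p\Delta\xi)\,\cK_m(0)-\kk_m\bigl(T_m(m\xi+(1-p)\Delta\xi)\bigr).
\end{equation}

\subsection{Homogeneous polarizations}

By the structure theorem of Matsushima and Borel--Remmert \cite[Ch.~8]{Besse}, a compact homogeneous K\"ahler manifold is a K\"ahler product $M=A\times Y$. Here $A$ is a flat complex torus, and $Y$ is a generalized flag manifold whose metric is invariant under a transitive, simply connected, compact semisimple group $G$. Either factor may be a point. Since $H^1(Y,\mathcal O)=0$, the Hermitian bundle $(L,h_0)$ is an exterior product, and $\cH_m$ is the tensor product of the corresponding spaces on the factors. The action of $G$ lifts unitarily to $L|_Y$.

On $Y$ the distortion function is constant. By Kodaira vanishing and Riemann--Roch, it equals a monic polynomial $\chi(m)$ of degree $\dim Y$ for large $m$.

On $A$, of dimension $n_A$, let $\vartheta$ be a character, with $\Delta\vartheta=\lambda\vartheta$. Then
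\begin{equation}\label{EQ-torus}
\cK_m(0)=m^{n_A}+O(m^{-\infty}),\qquad \kk_m(T_m(\vartheta))=m^{n_A}e^{-\lambda/m}\vartheta+O(m^{-\infty}).
\end{equation}
Indeed, $\kk_m(T_m(\vartheta))$ is the integral of $\vartheta$ against the squared norm of the reproducing kernel. This kernel is the lattice sum of the Bargmann--Fock kernel, whose norm is $m^{n_A}e^{-m|z-w|^2/2}$ in flat coordinates with $g_{i\bar k}=\delta_{ik}$. The cross terms are exponentially small, and the remaining Gaussian integral gives \eqref{EQ-torus}.

In particular, on $M$ we have $\cK_m(0)=m^{n_A}\chi(m)+O(m^{-\infty})$.

\section{The Tian--Yau--Zelditch coefficients}\label{sec-tyz}

For every positive metric $h$ there is an expansion
\begin{equation}\label{EQ-tyz}
K_m(h)\sim\sum_{j\ge0}a_j(h)\,m^{n-j},\qquad a_0\equiv1,
\end{equation}
valid in every $C^r$-norm \cite{Zelditch,DLM}. We use two further properties of it.
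\begin{enumerate}
\item[(a)] The coefficient $a_j$ is a universal polynomial of weight $2j$ in the curvature of $\Ric(h)$ and its covariant derivatives (\cite[Thm.~1.1]{Lu}, \cite[Thm.~4.1.1]{MM}; the weight is dictated by $a_j(h^k)=k^{-j}a_j(h)$). In holomorphic coordinates it is thus a universal polynomial in the inverse metric and the derivatives of the metric, each monomial containing exactly $2j$ derivatives.
\item[(b)] If $h$ depends smoothly on a parameter, then \eqref{EQ-tyz} can be differentiated any number of times with respect to it (\cite[Thm.~1.1]{DLM}, \cite[Thm.~4.1.1]{MM}).
\end{enumerate}
Put $\cA_j(\psi):=a_j(e^\psi h_0)$. The Sobolev space $H^s$ of real functions is a Banach algebra for $s>n$. For such $s$, property (a) shows that $\cA_j\colon H^{s+2j+2}\to H^s$ is real analytic near $0$. If $h_0$ is homogeneous, then $\cA_j(0)=0$ for $j>n$ by Section~\ref{sec-prelim}.

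The following ellipticity statement is known (see \cite{LT,LS}); we include a proof that covers both values of $p$.

\begin{lemma}\label{LEM-elliptic}
Let $j\ge1$. At any K\"ahler metric, the linearization of $a_j$ has order $2j+2$ and the same principal symbol as $c_j\Delta^{j+1}$, where
\[
c_j=(-1)^j\,\frac{1-(1-p)(j+1)}{(j+1)!}\ne0 .
\]
\end{lemma}
\begin{proof}
By (a), the derivatives of order $2j$ of the metric enter $a_j$ linearly, with coefficients depending only on the value of the metric. It therefore suffices to compute on a flat abelian variety. There, \eqref{EQ-variation} and \eqref{EQ-torus} give
\[
D_0\cK_m[\vartheta]\sim m^n\bigl(m-p\lambda-e^{-\lambda/m}(m+(1-p)\lambda)\bigr)\vartheta .
\]
The coefficient of $m^{n-j}$ is $c_j\lambda^{j+1}\vartheta$, so $D_0\cA_j=c_j\Delta^{j+1}$ by (b).
\end{proof}

From now until the end of Section~\ref{sec-local}, $h_0$ is homogeneous, $N>n$ is fixed, and $\cL:=D_0\cA_N$.

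\begin{prop}\label{PROP-apriori}
For every integer $s\ge0$ there are $\delta,C>0$ with the following property. If $\psi\in C^\infty(M,\R)$ has zero mean, $\cA_N(\psi)=0$ and $\|\omega_\psi-\omega\|_{C^0}<\delta$, then
\[
\|\psi\|_{H^{s+2N+2}}\le C\|\omega_\psi-\omega\|_{C^0}.
\]
\end{prop}
\begin{proof}
Let $\eta:=\omega_\psi-\omega$, and work in a fixed finite atlas. By (a) and Taylor's formula, each derivative of order at most $s$ of $\cA_N(\psi)-\cL\psi$ is a finite sum of terms
\[
B(x,\eta)\,\partial^{\gamma_1}\eta\cdots\partial^{\gamma_r}\eta,\qquad r\ge2,\qquad \sum_i|\gamma_i|\le s+2N,
\]
where $B$ is smooth for small $\eta$ and $\gamma_i=0$ is allowed. By the Gagliardo--Nirenberg--Moser inequality \cite[Ch.~13, \S3]{Taylor}, such a term has $L^2$-norm at most $C\|\eta\|_{C^0}^{r-1}\|\eta\|_{H^{s+2N}}$. Since $\cA_N(\psi)=0$, the elliptic estimate for $\cL$ gives
\[
\|\psi\|_{H^{s+2N+2}}\le C\bigl(\|\cL\psi\|_{H^s}+\|\psi\|_{L^2}\bigr)\le C'\delta\,\|\psi\|_{H^{s+2N+2}}+C\|\psi\|_{L^2}.
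\]
For small $\delta$, the first term on the right is absorbed. Finally, $\Delta\psi$ is the trace of $\eta$, so Green's formula gives $\|\psi\|_{C^0}\le C\|\eta\|_{C^0}$.
\end{proof}

\section{Central positioning and formal deformations}\label{sec-central}

Let $\Lambda\subset C^\infty(M,\R)$ be the finite-dimensional space of functions whose gradient is a real holomorphic vector field. It contains the constants. Orthogonal complements are taken in $L^2(M,dV_0)$. The next lemma adapts \cite[Lemma~7.2]{LT} and \cite[\S6]{LPZ} to metrics that need not be Einstein.

\begin{lemma}\label{LEM-central}
We have $\Lambda\subset\ker\cL$. Moreover, there is $C>0$ such that, whenever $\delta:=\|\omega_\psi-\omega\|_{C^0}$ is small enough, there exist $F\in\Aut^0(M)$ and a smooth $\psi'\in\Lambda^\perp$ with
\[
F^*\omega_\psi=\omega_{\psi'},\qquad \|\omega_{\psi'}-\omega\|_{C^0}\le C\delta .
\]
\end{lemma}
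\begin{proof}
Let $\Lambda_0\subset\Lambda$ consist of the functions with zero mean. For $f\in\Lambda_0$, let $F_f$ be the time-one flow of $\grad f$. The Lie derivative of $\omega$ along $\grad f$ is $2\sqrt{-1}\partial\bar\partial f$, so
\[
F_f^*\omega_\psi=\omega_{u_f+\psi\circ F_f},\qquad u_f:=-4\pi\int_0^1f\circ F_{tf}\,dt .
\]
In particular $\cA_N(u_{tf})=0$ for all $t$, whence $\cL f=0$. Constants obviously lie in $\ker\cL$.

Normalize $\psi$ to have zero mean, so that $\|\psi\|_{C^0}\le C\delta$. The orthogonal projection of $u_f+\psi\circ F_f$ to $\Lambda_0$ is a smooth function of $(f,\psi)\in\Lambda_0\times C^0$, as one sees by changing variables in the integrals that define it. Its $f$-derivative at $(0,0)$ is $-4\pi$ times the identity. By the implicit function theorem, it vanishes for some $f=O(\delta)$. Take $F=F_f$, and let $\psi'$ be $u_f+\psi\circ F_f$ minus its mean. The estimate follows from $\omega_{\psi'}-\omega=F^*(\omega_\psi-\omega)+(F^*\omega-\omega)$.
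\end{proof}

A \emph{formal deformation} is a series $\psi(t)=\sum_{k\ge1}\psi_kt^k$, with $\psi_k\in C^\infty(M,\R)$, such that
\[
\cA_j(\psi(t))=0\ \text{ in } C^\infty(M,\R)[[t]]\quad\text{for all } j\ge N .
\]
A function is called \emph{finite} if its translates under $A\times G$ span a finite-dimensional space. Finite functions form an algebra, which is stable under invariant multilinear differential operators.

\begin{lemma}\label{LEM-finite}
The coefficients of a formal deformation are finite.
\end{lemma}
\begin{proof}
The coefficient of $t^k$ in $\cA_N(\psi(t))=0$ expresses $\cL\psi_k$ through invariant multilinear differential operators applied to $\psi_1,\dots,\psi_{k-1}$. By induction, $\cL\psi_k$ is finite. Since $\cL$ is invariant and has finite-dimensional kernel, $\psi_k$ is finite as well.
\end{proof}

\begin{theor}\label{THM-reduction}
If there is no nonzero formal deformation with all coefficients in $\Lambda^\perp$, then the conclusion of Theorem~\ref{THM-local} holds.
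\end{theor}
\begin{proof}
Write $\ker\cL=\Lambda\oplus Z$ orthogonally, and let $\Pi$ be the orthogonal projection onto $(\ker\cL^*)^\perp$. For every $s>n$, the operator $\cL$ is an isomorphism from $(\ker\cL)^\perp\cap H^{s+2N+2}$ to $(\ker\cL^*)^\perp\cap H^s$. By the analytic implicit function theorem, the small solutions $\psi\in\Lambda^\perp\cap H^{s+2N+2}$ of $\Pi\cA_N(\psi)=0$ are exactly the functions
\[
\Psi(\zeta)=\zeta+y(\zeta),\qquad \zeta\in Z\text{ small},
\]
where $y$ is real analytic with values in $(\ker\cL)^\perp$ and $y(0)=0$. By uniqueness, the germ of $\Psi$ at $0$ does not depend on $s$.

Consider the real-analytic germs $\zeta\mapsto\cA_j(\Psi(\zeta))(x)$, for $j\ge N$ and $x\in M$. The ring of convergent power series on $Z$ is Noetherian, so finitely many of these germs generate the same ideal as all of them. Let $N'\ge N$ bound the indices $j$ of these generators, and let $S$ be their common zero set near $0$.

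We claim that $0$ is isolated in $S$. Otherwise, the curve selection lemma \cite{Loj} gives a nonconstant real-analytic arc $\zeta(t)$ in $S$ with $\zeta(0)=0$. Every germ of the ideal vanishes along it. Hence the Taylor series of $\Psi(\zeta(t))$ is a formal deformation; its coefficients are smooth because $s$ is arbitrary. They lie in $\Lambda^\perp$, and the series is nonzero because its projection to $Z$ is the Taylor series of $\zeta(t)$. This contradicts the hypothesis.

Now let $h$ be as in Theorem~\ref{THM-local}, with $\varepsilon$ small. By (a), the equations are preserved by automorphisms. By Lemma~\ref{LEM-central} we may therefore assume that $\Ric(h)=\omega_\psi$ with $\psi\in\Lambda^\perp$. By Proposition~\ref{PROP-apriori}, $\psi$ is small in $H^{n+2N'+3}$. Thus $\psi=\Psi(\zeta)$ for a small $\zeta\in S$. It follows that $\zeta=0$ and $\psi=0$.
\end{proof}

\section{Toeplitz operators on flag manifolds}\label{sec-weyl}

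In this section and the next, $M=Y$ is a flag manifold of dimension $n\ge1$. Let $\mathfrak g$ be the complexified Lie algebra of $G$, and let $\cF$ be the algebra of complex-valued finite functions.

\subsection{The big cell and the Weyl algebra}

We recall some standard consequences of the Bruhat decomposition and the Borel--Weil theorem. The big cell $U\subset M$ is algebraically isomorphic to $\C^n$, and a circle in $G$ acts on suitable coordinates $z_1,\dots,z_n$ linearly, with positive weights. There is a weight vector $s_0\in H^0(M,L)$ whose zero set is exactly $M\smallsetminus U$.

Put $q:=|s_0|^2_{h_0}$, normalized by $q(0)=1$. This function is real analytic on $M$. On $U$, write $q=e^{-\phi}$. Since $\phi$ is plurisubharmonic and circle-invariant, the sub-mean value inequality gives $\phi\ge0$, that is, $0\le q\le1$.

We trivialize $L^m\otimes K_M^p$ on $U$ by
\[
e_m:=s_0^m\otimes(dz_1\wedge\dots\wedge dz_n)^p,\qquad |e_m|^2=e^{-m\phi-p\kappa},
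\]
where $\kappa$ is smooth and circle-invariant. Then $\cH_m$ becomes a subspace of $\C[z]$, and each polynomial belongs to $\cH_m$ for all large $m$.

Let $\cW=\C\langle z,\partial_z\rangle$ be the Weyl algebra, and put $\cW[m]:=\cW\otimes\C[m]$ and $\cW(m):=\cW\otimes\C(m)$. The algebra $\cW$ acts faithfully on $\C[z]$. It has no zero divisors, because its associated graded ring is a polynomial ring.

In the frame $e_m$, an element $X\in\mathfrak g$ acts on $\cH_m$ as a first-order operator $\pi(X)\in\cW[m]$. Let $\cU\subset\cW(m)$ be the $\C(m)$-algebra generated by the $\pi(X)$. Every $Q\in\cU$ specializes, for all large integers $m$, to an endomorphism $Q_m$ of $\cH_m$, and $Q$ is determined by these specializations.

For large $m$, the polynomials $s_i$ of an orthonormal basis satisfy
\begin{equation}\label{EQ-R}
\sum_i|s_i(z)|^2=R(m,z):=\chi(m)\,e^{m\phi(z)+p\kappa(z)} .
\end{equation}
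For $Q\in\cW(m)$, define $\sigma(Q):=Q(R)/R\in C^\infty(U)\otimes\C(m)$. Applying $Q$ to \eqref{EQ-R} gives, for large $m$,
\begin{equation}\label{EQ-symbol}
\kk_m(Q_m)=\chi(m)\,\sigma(Q)\quad\text{on } U\qquad(Q\in\cU).
\end{equation}

\subsection{Rationality of Toeplitz operators}

The next proposition iterates the integration by parts behind Tuynman's identity \cite{Tuynman}. Related rationality statements for Berezin quantization appear in \cite{CGR,Karabegov}.

\begin{prop}\label{PROP-rational}
There is a $\C[m]$-linear map $T\colon\cF[m]\to\cU$ such that, for each $f\in\cF[m]$, one has $T(f)_m=T_m(f(m))$ for all large $m$.
\end{prop}
\begin{proof}
Let $\nabla$ be the Chern connection. On $\cH_m$, the element $X\in\mathfrak g$ acts as
\[
\pi(X)=\nabla_{X^\#}+m\theta_X+p\theta'_X .
\]
Here the holomorphic vector field $X^\#$ and the smooth functions $\theta_X,\theta'_X$ are linear and $G$-equivariant in $X$, and do not depend on $m$. Up to a nonzero constant, the $\theta_X$ are the components of the moment map, which embeds $M$ as a coadjoint orbit.

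For holomorphic sections $s,s'$ we have $X^\#(s,s')=(\nabla_{X^\#}s,s')$. The divergence theorem therefore gives
\[
T_m(f)\,\pi(X)=T_m(\mathcal D_Xf),\qquad \mathcal D_Xf:=\bigl(m\theta_X+p\theta'_X-\operatorname{div}X^\#\bigr)f-X^\#f .
\]
For $u=X_1\otimes\dots\otimes X_k$, put $\pi(u):=\pi(X_1)\cdots\pi(X_k)$ and $\tau(u):=\mathcal D_{X_k}\cdots\mathcal D_{X_1}1$. Then $\tau\colon\mathfrak g^{\otimes k}\to\cF[m]$ is an equivariant linear map, and
\begin{equation}\label{EQ-tau}
T_m(\tau(u))=\pi(u)_m,\qquad \tau(u)=m^k\theta_{X_1}\cdots\theta_{X_k}+O(m^{k-1}).
\end{equation}

Let $\cF_\mu$ be an isotypical component of $\cF$; it is finite-dimensional. By the Stone--Weierstrass theorem, the polynomials in the $\theta_X$ are dense in $C^0(M,\C)$. They form an invariant subspace of $\cF$, so they contain $\cF_\mu$. By complete reducibility, we can choose tensors $u_i\in\mathfrak g^{\otimes k_i}$ of type $\mu$ such that the coefficients of $m^{k_i}$ in the $\tau(u_i)$ form a basis of $\cF_\mu$. By equivariance, $\tau(u_i)\in\cF_\mu[m]$. These elements are thus a basis of $\cF_\mu\otimes\C(m)$ over $\C(m)$.

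For $f\in\cF_\mu$, write $f=\sum r_i(m)\tau(u_i)$ and set $T(f):=\sum r_i(m)\pi(u_i)$. By \eqref{EQ-tau}, this operator has the required specializations. Extend $T$ linearly.
\end{proof}

\subsection{A uniform bound on pole orders}

We use the following theorem of Atiyah \cite{Atiyah}. If $q\ge0$ is a nonzero real-analytic function on a connected compact real-analytic manifold of dimension $d$, and $\eta$ is a smooth density, then $s\mapsto\int q^s\eta$ extends meromorphically to $\C$, with poles of order at most $d$.

\begin{lemma}\label{LEM-atiyah}
Suppose that $r\in\C(m)$ agrees, at all large integers, with a finite sum
\[
I(m)=\sum_ib_i(m)\int_Mq^{m-l}\eta_i\,dV_0,\qquad b_i\in\C[m],\quad\eta_i\in C^\infty(M,\C).
\]
Then all poles of $r$ have order at most $2n$.
\end{lemma}
\begin{proof}
Since $0\le q\le1$, the function $I-r$ is holomorphic and polynomially bounded in a right half-plane. It vanishes at all large integers, hence identically by Carlson's theorem. Now apply Atiyah's theorem to $I$.
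\end{proof}

The \emph{pole order} of $Q\in\cW(m)$ at $m_0\in\C$ is the least integer $\nu\ge0$ such that $(m-m_0)^\nu Q$ is regular at $m_0$. Write $Qz^\gamma=\sum_\alpha Q_{\alpha\gamma}(m)z^\alpha$. Since $\cW$ acts faithfully on $\C[z]$, the pole order of $Q$ is the largest pole order of the entries $Q_{\alpha\gamma}$.

\begin{prop}\label{PROP-bound}
\leavevmode
\begin{enumerate}
\item[(i)] For every $f\in\cF[m]$, all poles of $T(f)$ have order at most $2n$.
\item[(ii)] If $Q\in\cW(m)$ and all poles of $\chi\,\sigma(Q)$ have order at most $\nu$, then all poles of $Q$ have order at most $\nu+2n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sum C_{\alpha\beta}(m)z^\alpha\bar z^\beta$ be the Taylor series of $R$ at $z=0$. Since $\phi(0)=0$, each $C_{\alpha\beta}$ is a polynomial in $m$. For $f\in\cF$, put
\[
\Gamma^f_{\beta\gamma}(m):=\langle fz^\gamma e_m,z^\beta e_m\rangle=\int_Mq^{m-l}f\,(z^\gamma e_l,z^\beta e_l)\,dV_0,
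\]
where $l$ is so large that $z^\gamma e_l$ and $z^\beta e_l$ are global sections. These integrals have the form allowed in Lemma~\ref{LEM-atiyah}.

The matrices $C$ and $\Gamma:=\Gamma^1$ are block diagonal with respect to the circle weight. The blocks are finite, because the weights are positive. Fix a block and take $m$ large, so that all its monomials lie in $\cH_m$. Then \eqref{EQ-R} says that the corresponding blocks of $C$ and $\Gamma$ are inverse to each other. Hence each entry of $\Gamma$ is a rational function of $m$, and its poles have order at most $2n$ by Lemma~\ref{LEM-atiyah}.

(i) We may assume that $f\in\cF$. Writing the orthogonal projection onto $\cH_m$ through its kernel gives, for large $m$,
\[
T(f)_{\alpha\gamma}=\sum_\beta C_{\alpha\beta}\,\Gamma^f_{\beta\gamma}.
\]
The sum runs over the block of $\alpha$, so Lemma~\ref{LEM-atiyah} applies.

(ii) The matrix $QC$ consists of the Taylor coefficients of $Q(R)=\chi\,\sigma(Q)\,e^{m\phi+p\kappa}$. Its entries therefore have poles of order at most $\nu$. Since $Q=(QC)\Gamma$, with finite sums in each entry, the claim follows.
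\end{proof}

\section{The pole obstruction}\label{sec-poles}

We first identify the functions that arise from differential operators without poles.

\begin{lemma}\label{LEM-degree}
Let $Q\in\cW[m]$, and suppose that $\sigma(Q)=m\xi+O(1)$ as $m\to\infty$, where $0\ne\xi\in C^\infty(M,\R)$. Then $\xi\in\Lambda$.
\end{lemma}
\begin{proof}
Write $Q=\sum m^jc_{j\gamma}(z)\partial^\gamma$, and let $d$ be the largest value of $j+|\gamma|$ that occurs. The polynomial
\[
c(z,\zeta):=\sum_{j+|\gamma|=d}c_{j\gamma}(z)\zeta^\gamma
\]
is nonzero, has degree at most $d$ in $\zeta$, and satisfies $\sigma(Q)=m^dc(z,\partial\phi)+O(m^{d-1})$.

The function $c(z,\partial\phi)$ is not identically zero. Indeed, if it were, applying $\bar\partial$ and using the invertibility of $(g_{i\bar k})$ would show that every $\partial c/\partial\zeta_i$ has the same property. By iteration, all coefficients of $c$ would vanish.

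Hence $d=1$ and $\xi=c_0(z)+\sum_ic_i(z)\partial_i\phi$ on $U$, with $c_0,\dots,c_n$ holomorphic. Thus $\sum_kg^{i\bar k}\partial_{\bar k}\xi=c_i$. The gradient of $\xi$ is therefore holomorphic on $U$, and on $M$ by continuity.
\end{proof}

\begin{theor}\label{THM-obstruction}
On a flag manifold, the first nonzero coefficient of a nonzero formal deformation belongs to $\Lambda$.
\end{theor}
\begin{proof}
Let $\psi(t)$ be the deformation. By Lemma~\ref{LEM-finite},
\[
e^{m\psi(t)}V_{\psi(t)}^{1-p}=\sum_{k\ge0}f_kt^k,\qquad f_k\in\cF[m],\quad f_0=1 .
\]
In $\cU[[t]]$, define
\[
\cG=\sum_k\cG_kt^k:=\sum_kT(f_k)t^k,\qquad \cI=\sum_k\cI_kt^k:=\cG^{-1},
\]
so that $\cG_0=\cI_0=1$. By Proposition~\ref{PROP-bound}(i), the poles of every $\cG_k$ have order at most $2n$.

\emph{Step 1: the poles of the $\cI_k$ have bounded order.} Fix $k$. By \eqref{EQ-gram} and \eqref{EQ-symbol}, for large $m$ the coefficient of $t^k$ in $\cK_m(\psi(t))$ equals, on $U$, the coefficient of $t^k$ in
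\begin{equation}\label{EQ-series}
e^{m\psi(t)}V_{\psi(t)}^{-p}\,\chi(m)\,\sigma(\cI).
\end{equation}
It is thus a rational function of $m$. Apply property (b) to the truncation of $\psi(t)$ at order $k$. It shows that, in the Laurent expansion of this rational function at $m=\infty$, the coefficient of $m^{n-j}$ is the coefficient of $t^k$ in $\cA_j(\psi(t))$. The latter vanishes for $j\ge N$.

Hence every coefficient of \eqref{EQ-series} lies in $m^{-N}C^\infty(U)[m]$. The coefficients of $e^{-m\psi(t)}V_{\psi(t)}^p$ are polynomial in $m$, so every $\chi\,\sigma(\cI_k)$ also lies in $m^{-N}C^\infty(U)[m]$. By Proposition~\ref{PROP-bound}(ii), the poles of every $\cI_k$ have order at most $N+2n$.

\emph{Step 2: there are no poles.} Fix $m_0\in\C$. Let $\nu$ and $\nu'$ be the largest pole orders at $m_0$ among all the $\cG_k$ and all the $\cI_k$, respectively. Both are finite, by the bounds just proved. The values at $m_0$ of the series $(m-m_0)^\nu\cG$ and $(m-m_0)^{\nu'}\cI$ are nonzero elements of $\cW[[t]]$. For a positive exponent this follows from its definition, and for exponent zero from $\cG_0=\cI_0=1$.

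The product of the two values is the value of $(m-m_0)^{\nu+\nu'}$ at $m_0$. Since $\cW[[t]]$ has no zero divisors, $\nu=\nu'=0$. As $m_0$ is arbitrary, $\cG_k\in\cW[m]$ for all $k$.

\emph{Step 3: the leading coefficient.} Let $\xi=\psi_k$ be the first nonzero coefficient. Then $\cI=1-\cG_kt^k+O(t^{k+1})$, so the coefficient of $t^k$ in \eqref{EQ-series} is
\[
\chi(m)\bigl(m\xi-p\Delta\xi-\sigma(\cG_k)\bigr).
\]
It is $O(m^{n-1})$, because $a_0\equiv1$ for every metric. Since $\chi$ has degree $n$, we get $\sigma(\cG_k)=m\xi+O(1)$. Step~2 and Lemma~\ref{LEM-degree} now give $\xi\in\Lambda$.
\end{proof}

\begin{rmk}
Consider the example of \cite[\S8]{LPZ}: $p=0$, $L=\mathcal O(1,1)$ on $\CP^1\times\CP^3$, and $\xi$ an eigenfunction on $\CP^1$ with $\Delta\xi=6\xi$. In this case
\[
\sigma\bigl(T(m\xi+\Delta\xi)\bigr)=\frac{m(m-1)(m+6)}{(m+2)(m+3)}\,\xi,\qquad \chi(m)=(m+1)^2(m+2)(m+3).
\]
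The zeros of $\chi$ cancel both poles, so $\xi$ solves all the linearized equations. Step~2 shows that such a cancellation cannot persist to all orders in $t$.
\end{rmk}

\section{Proof of the local rigidity theorem}\label{sec-local}

We return to $M=A\times Y$. The symbols $\cF$, $U$, $T$, $\sigma$ and $\chi$ refer to the factor $Y$. If $Y$ is a point, then $\cF=\C$, $\chi=1$, and $T$, $\sigma$ are the identity. It remains to eliminate the abelian factor, which can be done at first order.

\begin{prop}\label{PROP-abelian}
The coefficients of a formal deformation are invariant under $A$.
\end{prop}
\begin{proof}
Suppose that $\psi_1,\dots,\psi_{k-1}$ are invariant. The coefficient of $t^k$ in $\cA_j(\psi(t))$ is then the sum of $D_0\cA_j[\psi_k]$ and an $A$-invariant function. By Lemma~\ref{LEM-finite}, $\psi_k$ is a finite sum of terms $\vartheta f$, with distinct characters $\vartheta$ of $A$ and $f\in\cF$. Since $D_0\cA_j$ commutes with translations, each term with $\vartheta\ne1$ satisfies
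\begin{equation}\label{EQ-mode}
D_0\cA_j[\vartheta f]=0\qquad(j\ge N).
\end{equation}
Let $\Delta\vartheta=\lambda\vartheta$, so that $\lambda>0$. By \eqref{EQ-variation}, \eqref{EQ-torus} and \eqref{EQ-symbol}, on $A\times U$ we have
\[
D_0\cK_m[\vartheta f]=m^{n_A}\chi(m)\,\vartheta\,\bigl(u-e^{-\lambda/m}v\bigr)+O(m^{-\infty}),
\]
where
\[
u:=(m-p\lambda-p\Delta)f,\qquad v:=\sigma\bigl(T\bigl((m+(1-p)(\lambda+\Delta))f\bigr)\bigr)
\]
are rational in $m$.

Suppose that $f\ne0$ at some point of $U$, and evaluate there. Since $a_0\equiv1$, we have $u-e^{-\lambda/m}v=O(m^{-1})$, so $v$ is not the zero function of $m$. By \eqref{EQ-mode} and (b), the Laurent expansion of $u-e^{-\lambda/m}v$ at $m=\infty$ is that of a rational function. Hence $e^{-\lambda/m}$ is rational, which is false. Thus $f=0$, and the proposition follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-local}]
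By Theorem~\ref{THM-reduction}, it suffices to exclude a nonzero formal deformation $\psi(t)$ with coefficients in $\Lambda^\perp$. Let $\xi$ be its first nonzero coefficient. By Proposition~\ref{PROP-abelian}, $\psi(t)$ is a series of functions on $Y$. If $Y$ is a point, $\xi$ is constant and so lies in $\Lambda$.

Otherwise, observe that the distortion function of a product metric is the product of the distortion functions. By \eqref{EQ-torus}, for functions on $Y$ the operators $\cA_j$ of $M$ and of $Y$ therefore coincide. So $\psi(t)$ is a formal deformation on $Y$, and Theorem~\ref{THM-obstruction} shows that $\grad\xi$ is holomorphic on $Y$, hence on $M$.

In both cases $\xi\in\Lambda\cap\Lambda^\perp=\{0\}$, a contradiction. The last assertion of the theorem follows from \eqref{EQ-szego} and \eqref{EQ-bergman}, on taking $(p,N)=(0,n+1)$ and $(p,N)=(1,n+2)$.
\end{proof}

\section{Circle-invariant metrics on projective space}\label{sec-global}

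Let $h$ be as in Theorem~\ref{THM-global}, let $p=0$, and put $dV_h:=\Ric(h)^n/n!$. On the chart $z_i=Z_i/Z_0$, write
\[
q:=h(Z_0,Z_0)=e^{-\phi},
\]
and rescale $h$ so that $\phi(0)=0$. A rotation of $h$ has the same curvature as $h$, so it is a constant multiple of $h$. Evaluating at $z=0$ shows that $\phi$ is circle-invariant. After a linear change of $z$, which is an automorphism commuting with the circle, its Taylor series is
\[
\phi=|z|^2+\phi_2+\phi_3+\cdots,
\]
where $\phi_j$ has bidegree $(j,j)$.

By \eqref{EQ-szego},
\begin{equation}\label{EQ-P}
K_m(h)=P(m,\cdot)+O(m^{-\infty}),\qquad P(m,\cdot):=\sum_{j=0}^na_j(h)\,m^{n-j},
\end{equation}
in every $C^r$-norm. Moreover, $\phi$ is a smooth solution of the analytic equation $a_{n+1}=0$, which is elliptic by Lemma~\ref{LEM-elliptic}. Hence $\phi$ is real analytic \cite{Morrey}.

The function $\phi$ is proper on $\C^n$, and $0$ is its only critical point. Indeed, for $z\ne0$ the function $s\mapsto\phi(e^sz)$ is strictly convex, by invariance and strict plurisubharmonicity. It tends to $0$ as $s\to-\infty$, so its derivative is positive.

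For $k\ge0$, define matrices indexed by the multi-indices of length $k$ as follows. Let $C_k(m)_{\alpha\beta}$ be the Taylor coefficient of $z^\alpha\bar z^\beta$ in $P(m,z)e^{m\phi(z)}$, and let
\[
\Gamma_k(m)_{\beta\alpha}:=\int_{\C^n}z^\alpha\bar z^\beta e^{-m\phi}\,dV_h\qquad(\operatorname{Re}m\ge k).
\]
We identify a polynomial of bidegree $(k,k)$ with its coefficient matrix. Then $C_k$ is a matrix polynomial in $m$, and
\begin{equation}\label{EQ-Ck}
k!\,C_k(m)=m^{n+k}|z|^{2k}+m^{n+k-1}\bigl(a_1(0)|z|^{2k}+k(k-1)\phi_2|z|^{2k-4}\bigr)+\cdots .
\end{equation}
Here $a_1(0)$ is the value of $a_1(h)$ at $z=0$. The leading coefficient is an invertible diagonal matrix.

\begin{prop}\label{PROP-exact}
For every $k\ge0$ we have $\Gamma_k=C_k^{-1}$. All poles of $C_k^{-1}$ are simple and lie at integers $\le k-1$.
\end{prop}
\begin{proof}
Monomials of different degrees are orthogonal, by invariance. So for integers $m\ge k$, the part of bidegree $(k,k)$ of the reproducing kernel $K_m(h)e^{m\phi}$ is $\Gamma_k(m)^{-1}$. By \eqref{EQ-P} and \eqref{EQ-Ck},
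\begin{equation}\label{EQ-almost}
\Gamma_k(m)=C_k(m)^{-1}+O(m^{-\infty})
\end{equation}
along the integers.

An entry of $\Gamma_k$ can be written as
\[
\int_0^\infty e^{-mu}v(u)\,du,\qquad v(u):=\frac{d}{du}\int_{\{\phi<u\}}z^\alpha\bar z^\beta\,dV_h .
\]
The function $v$ is real analytic on $(0,\infty)$, because $\phi\colon\C^n\smallsetminus\{0\}\to(0,\infty)$ is a proper real-analytic submersion. It also extends analytically across $u=0$. To see this, use the analytic Morse lemma to write $\phi=|y|^2$ with $y\in\R^{2n}$. Then
\[
v(u)=u^{n-1}\int_{S^{2n-1}}b(\sqrt u\,y)\,dS(y)
\]
for small $u$, with $b$ real analytic, and the odd terms of $b$ integrate to zero.

The corresponding entry of $C_k^{-1}$ is a rational function vanishing at infinity. It is therefore the Laplace transform of an exponential polynomial $\widetilde v$. By \eqref{EQ-almost} and Watson's lemma, $v$ and $\widetilde v$ have the same Taylor series at $0$. By analyticity they agree on $(0,\infty)$. Hence $\Gamma_k=C_k^{-1}$ for large $\operatorname{Re}m$, and then for $\operatorname{Re}m\ge k$ by analytic continuation.

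Finally, $z^\alpha\bar z^\beta e^{-m\phi}=q^{m-k}h^k(Z^\alpha,Z^\beta)$, where $Z^\alpha=Z_1^{\alpha_1}\cdots Z_n^{\alpha_n}$ is a global section of $\mathcal O(k)$. Near each point of $\{Z_0=0\}$ we have $q=|\zeta|^2$, for a smooth complex coordinate $\zeta$ transverse to this hyperplane. The distribution $|\zeta|^{2s}$ on $\C$ has only simple poles, located at $s=-1,-2,\dots$. Taking $s=m-k$ and using a partition of unity proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-global}]
We first take $k=0$. The polynomial $C_0(m)=P(m,0)$ is monic of degree $n$. By Proposition~\ref{PROP-exact}, its roots are distinct negative integers, and
\[
C_0(0)=\Bigl(\int_{\CP^n}dV_h\Bigr)^{-1}=n!\,.
\]
The roots are therefore $-1,\dots,-n$, and so $a_1(0)=n(n+1)/2$.

Write $\langle Q\rangle$ for the mean of a polynomial $Q$ over the unit sphere of $\C^n$. The coefficient $a_1$ is half the scalar curvature \cite[Thm.~1.1]{Lu}, which gives
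\[
a_1(0)=-\frac12\Bigl(\sum_i\partial_i\partial_{\bar i}\Bigr)^2\phi_2=-n(n+1)\langle\phi_2\rangle .
\]
Hence $\langle\phi_2\rangle=-1/2$.

Now let $k\ge1$. Let $r=\binom{n+k-1}{k}$ be the size of $C_k$, and let $E$ be the matrix of $|z|^{2k}$. We have $E_{\alpha\alpha}=k!/\alpha!$ and $\langle z^\alpha\bar z^\beta\rangle=\delta_{\alpha\beta}\,\alpha!/(k!\,r)$. Thus $\Trace(E^{-1}Q)=r\langle Q\rangle$ for every $Q$ of bidegree $(k,k)$. By \eqref{EQ-Ck}, the polynomial $\det C_k$ has $r(n+k)$ roots, and their sum is
\begin{equation}\label{EQ-sum}
-r\bigl(a_1(0)+k(k-1)\langle\phi_2\rangle\bigr)=r\Bigl(\frac{k(k-1)}2-\frac{n(n+1)}2\Bigr)=r\sum_{j=-n}^{k-1}j .
\end{equation}
By Proposition~\ref{PROP-exact}, these roots are integers $\le k-1$, and each has multiplicity at most $r$. Under these constraints, \eqref{EQ-sum} is the largest possible sum. It is attained only when each of $-n,\dots,k-1$ has multiplicity exactly $r$.

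At such an integer $j$, the matrix $(m-j)C_k(m)^{-1}$ is regular and has nonzero determinant. This forces $C_k(j)=0$. Since $C_k$ has degree $n+k$ and leading coefficient $E/k!$, we obtain
\[
C_k(m)=(m+1)\cdots(m+n)\binom mk|z|^{2k}.
\]
Summing over $k$ gives the identity of Taylor series
\[
P(m,z)=(m+1)\cdots(m+n)\,e^{mw(z)},\qquad w:=\log(1+|z|^2)-\phi .
\]
If the Taylor series of $w$ were nonzero, its lowest homogeneous part would produce a term of degree $n+1$ in $m$ on the right, whereas $P$ has degree $n$. So this series vanishes, and $w\equiv0$ by real analyticity. Thus $\Ric(h)=\omega_{\FS}$ in the chosen coordinates.

For the last assertion, note that every compact $n$-torus in $\Aut(\CP^n)$ is conjugate to the diagonal one, which contains our circle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALZ} C. Arezzo, A. Loi and F. Zuddas, \emph{Szeg\H{o} kernel, regular quantizations and spherical CR-structures}, Math. Z. 275 (2013), 1207--1216.

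\bibitem{Atiyah} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976), 123--164.

\bibitem{CGR} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds. II}, Trans. Amer. Math. Soc. 337 (1993), 73--98.

\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem{EXX1} P. Ebenfelt, M. Xiao and H. Xu, \emph{Bergman kernels over polarized K\"ahler manifolds, Bergman logarithmic flatness, and a question of Lu--Tian}, arXiv:2510.22169.

\bibitem{EXX2} P. Ebenfelt, M. Xiao and H. Xu, \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.

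\bibitem{EZ} M. Engli\v{s} and G. Zhang, \emph{Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces}, Math. Z. 264 (2010), 901--912.

\bibitem{Karabegov} A. V. Karabegov, \emph{Pseudo-K\"ahler quantization on flag manifolds}, Comm. Math. Phys. 200 (1999), 355--379.

\bibitem{Koiso} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983), 71--106.

\bibitem{KMY} A. Koldobsky, A. Merkurjev and V. Yaskin, \emph{On polynomially integrable convex bodies}, Adv. Math. 320 (2017), 876--886.

\bibitem{LPZ} A. Loi, M. Palmieri and F. Zuddas, \emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

\bibitem{Loj} S. \L{}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000), 235--273.

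\bibitem{LS} Z. Lu and Y. Shi, \emph{Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces}, arXiv:2611.14507.

\bibitem{LT} Z. Lu and G. Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. 125 (2004), 351--387.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{PS} M. Palmieri and W.-C. Shen, \emph{Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Tuynman} G. M. Tuynman, \emph{Quantization: towards a comparison between methods}, J. Math. Phys. 28 (1987), 2829--2840.

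\bibitem{Zelditch} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices 1998, no.~6, 317--331.

\end{thebibliography}

\end{document}
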